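\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\XN}{\boldsymbol{\mathrm{X}}_N}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\curl}{\boldsymbol{\mathrm{curl}}\,}
\newcommand{\rot}{\mathrm{curl}_\perp}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\sd}{\sigma_{\mathrm{d}}}
\newcommand{\cs}{c_\star}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
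\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE A sharp scalar criterion for trapped modes\\[4pt] in electromagnetic waveguides}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study Maxwell's operator with perfectly conducting walls in waveguides made of a resonator and of semi-infinite cylinders. Bonnet-Ben Dhia, Chesnel and Fliss proved that it has an eigenvalue below the cut-off $\lambda_N$ as soon as the Dirichlet Laplacian has one below $\lambda_N$. We show that it suffices that the Dirichlet Laplacian, in the domain compressed by the factor $\sqrt3$ in one direction, have spectrum below $\lambda_N/\cs$, where $\cs=(j'_{1,1}/j_{0,1})^2\approx0.586$. This contains their criterion, and the constant $\cs$ is optimal for every simply connected cross-section. For circular sections, and only for them, the size condition disappears: any Dirichlet bound state of the compressed guide yields an electromagnetic trapped mode. In particular, every exterior bump of a circular guide traps a mode.

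\section{Introduction}

For the Dirichlet Laplacian, trapping a wave in a guide is a matter of giving it more room. The spectrum is monotone with respect to the domain, and any local enlargement of a straight guide creates an eigenvalue below the essential spectrum (see \textit{e.g.} \cite{BGRS}). Maxwell's operator $A$ has no such monotonicity, because a divergence free field does not remain so when it is extended by zero. Rigorous results are accordingly scarce. Trapping by small enlargements of a circular pipe was predicted by perturbative calculations in accelerator physics \cite{StKu}. Bent and twisted guides are studied in \cite{BCOZ}, and a variety of resonators and junctions in \cite{BCF}.

A natural idea is to compare $A$ with a scalar operator. Let $\lambda_D(\Om)$ be the bottom of the spectrum of the Dirichlet Laplacian in $\Om$. J.~Rohleder \cite{Rohl} proved that in a bounded Lipschitz domain, $A$ has three eigenvalues below $\lambda_D(\Om)$. Adapting his idea, A.-S.~Bonnet-Ben Dhia, L.~Chesnel and S.~Fliss \cite[Thm.\,5.1]{BCF} showed that a waveguide with cut-off $\lambda_N$ supports a trapped mode whenever
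\begin{equation}\label{Old}
\lambda_D(\Om)<\lambda_N .
\end{equation}
Recently, F.~Ferraresso and M.~Marletta \cite{FeMa26} obtained the strict inequality $\inf\sigma(A)<\lambda_D(\Om)$ in every open set with $\lambda_D(\Om)>0$. Condition (\ref{Old}) requires a large resonator, since $\lambda_N$ lies well below the Dirichlet cut-off. Indeed, let
\[
j=2.404825558\dots,\qquad k=1.841183781\dots
\]
be the first positive zeros of the Bessel functions $J_0$ and $J_1'$. For a section $S$, the Szeg\H{o}--Weinberger and Faber--Krahn inequalities (see \cite{Wein,Henr}) give
\begin{equation}\label{SW}
\lambda_N\le\cs\lambda_D(S),\qquad\mbox{with }\cs\coloneqq k^2/j^2=0.58617\dots,
\end{equation}
and equality holds only for disks. Thus (\ref{Old}) says nothing about small exterior bumps, whose effect is the first open question of \cite[\S8]{BCF}.

Our goal is to close this gap. We prove that in every open set $\Om\subset\R^3$,
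\begin{equation}\label{MainIntro}
\inf\sigma(A)\int_\Om u^2\le\cs\int_\Om(\partial_xu)^2+(\partial_yu)^2+3(\partial_zu)^2,\qquad\forall u\in\mH^1_0(\Om).
\end{equation}
This is a three-dimensional version of (\ref{SW}), and it is sharp for the straight circular guide. The resulting criterion contains (\ref{Old}) and settles the question of exterior bumps for circular guides, with no smallness assumption. The anisotropy in (\ref{MainIntro}) is essential. In the ball one has $\inf\sigma(A)\approx0.763\,\lambda_D(\Om)$, so that no general inequality of the form $\inf\sigma(A)\le C\lambda_D(\Om)$ can reach the constant $\cs$. We do not claim that the weight $3$ is the best possible.

As in \cite{BCF}, we make our test fields divergence free by subtracting the gradient of a potential $\psi$. The new point is that the field to be corrected is a nonlinear function of $u$ and of $\psi$ itself, which is found as a fixed point. The estimate of the Rayleigh quotient then reduces to pointwise inequalities. Two ingredients are classical: summing over the modes of the disk, as in \cite{Wein}, and adding null Lagrangians to make an integrand non-negative (see \cite{GiHi}). One step needs numerical bounds on explicit power series, which we give with error estimates.

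Section \ref{SecSetting} fixes the notation. In Section \ref{SecFixed}, we present the fixed point argument and apply it to flat resonators. The criterion is established in Section \ref{SecMain}, up to a lemma which is proved in Section \ref{SecProfile}. Section \ref{SecOpt} shows its optimality by constructing guides without trapped modes. We list open questions in Section \ref{SecConcl}, and the Appendix contains the numerical bounds.

\section{The electric operator and its scalar counterpart}\label{SecSetting}

All functions are real valued and $\|\cdot\|$ is the $\mL^2$ norm. Matrices carry the Euclidean norm and $\curl$ acts on their rows. We write $\nabla_\perp$, $\dive_\perp$, $\rot$ for the gradient, the divergence and the scalar curl in the variables $(x,y)$, and $D_R$ for the disk of radius $R$ centered at the origin.

Let $\Om\subset\R^3$ be a non-empty open set. Denote by $\boldsymbol{\mH}_N(\curl)$ the closure of $\mathcal{C}^\infty_0(\Om)^3$ for the norm $\|\E\|+\|\curl\E\|$, and by $\XN(\Om)$ the subspace of its divergence free elements. The electric operator $A$ is the self-adjoint operator, in the space of divergence free $\mL^2$ fields, associated with the form $\|\curl\E\|^2$ on $\XN(\Om)$. Hence
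\begin{equation}\label{MinMax}
\|\curl\E\|^2\ge\inf\sigma(A)\,\|\E\|^2,\qquad\forall\E\in\XN(\Om).
\end{equation}
We call \emph{waveguide} a simply connected Lipschitz domain with connected boundary which, outside a bounded set, consists of finitely many disjoint semi-infinite cylinders. The sections of these branches are assumed to be bounded, Lipschitz and simply connected. Let $\lambda_N$ be the smallest positive Neumann eigenvalue of the sections. The essential spectrum of $A$ is then $[\lambda_N;+\infty)$, see \cite[\S2]{BCF} and \cite{Filo,FeMa24}. So the discrete spectrum $\sd(A)$ is non-empty if and only if $\inf\sigma(A)<\lambda_N$.

For $\gamma>0$, set
\[
\Lambda_\gamma(\Om)\coloneqq\inf_{u\in\mH^1_0(\Om)\setminus\{0\}}\frac{\|\nabla_\perp u\|^2+\gamma\|\partial_zu\|^2}{\|u\|^2}\,.
\]
This is the bottom of the Dirichlet spectrum of the compressed domain
\[
\Om^\gamma\coloneqq\{(x,y,z/\sqrt\gamma)\,|\,(x,y,z)\in\Om\}.
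\]

\section{Test fields depending on their own potential}\label{SecFixed}

\subsection{Strategy}

\begin{lemma}\label{LemFixed}
Assume that $\omega>0$ satisfies $\omega^2<\inf\sigma(A)$. Let $\M:[0;+\infty)\times\R^N\to\R^{N\times3}$ be a Lipschitz map which vanishes at the origin and is $1$-Lipschitz in its second variable. Then for every non-negative $u\in\mH^1_0(\Om)$, there is $\psi\in\mH^1_0(\Om)^N$ such that
\begin{equation}\label{Fixed}
\|\omega\,\M(u,\psi)-\nabla\psi\|\le\|\curl\M(u,\psi)\|.
\end{equation}
\end{lemma}
\begin{proof}
We first recall from \cite[\S4]{FeMa26} why $\inf\sigma(A)\le\lambda_D(\Om)$. For $v\in\mH^1_0(\Om)$ and $\Psi\in\mathcal{C}^\infty_0(\Om)^3$, we have $\|\dive\,\Psi\|\le\|\nabla\Psi\|$, and so $\|v\,\mathrm{Id}-\nabla\Psi\|^2\ge2\|v\|^2$. The divergence free projections $\E_i\in\XN(\Om)$ of the three rows of $v\,\mathrm{Id}$ therefore satisfy $\sum\|\E_i\|^2\ge2\|v\|^2$ and $\sum\|\curl\E_i\|^2=2\|\nabla v\|^2$. The claim follows from (\ref{MinMax}).

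Thus $\omega^2<\lambda_D(\Om)$. For $\phi\in\mL^2(\Om)^N$, let $\mathcal{T}\phi$ be the element of $\mH^1_0(\Om)^N$ such that $\nabla\mathcal{T}\phi$ is the orthogonal projection of $\omega\M(u,\phi)$ on $\nabla\mH^1_0(\Om)^N$. We have
\[
\sqrt{\lambda_D(\Om)}\,\|\mathcal{T}\phi-\mathcal{T}\phi'\|\le\|\nabla(\mathcal{T}\phi-\mathcal{T}\phi')\|\le\omega\|\phi-\phi'\|.
\]
So $\mathcal{T}$ is a contraction, and it has a fixed point $\psi\in\mH^1_0(\Om)^N$. The entries of $\M(u,\psi)$ are in $\mH^1_0(\Om)$, hence the rows of $\omega\M(u,\psi)-\nabla\psi$ belong to $\XN(\Om)$. Applying (\ref{MinMax}) to each of them and summing gives (\ref{Fixed}).
\end{proof}

\subsection{A first application: flat resonators}

\begin{proposition}\label{PropFlat}
For every $u\in\mH^1_0(\Om)$ with $\|u\|=1$, there holds
\[
\inf\sigma(A)\le\|\nabla_\perp u\|^2+2\|\nabla_\perp u\|\,\|\partial_zu\|.
\]
\end{proposition}
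\begin{remark}
A waveguide containing a copy of $D_R\times(0;L)$ thus has a trapped mode if $j^2/R^2+2\pi j/(RL)<\lambda_N$. For any thickness $L$, this holds when $R$ is large. The resonator only needs to be large in two directions, and $\lambda_D(\Om)$ plays no role.
\end{remark}
\begin{proof}
We may assume that $u\ge0$. Let $\omega>0$ satisfy $\omega^2<\inf\sigma(A)$. Apply Lemma \ref{LemFixed} with $N=1$ and $\M=(0,0,v)$, where $v=\sqrt{u^2+\psi^2}$. Set $f\coloneqq\omega v-\partial_z\psi$. Since $|\nabla_\perp v|^2\le|\nabla_\perp u|^2+|\nabla_\perp\psi|^2$, (\ref{Fixed}) gives $\|f\|\le\|\nabla_\perp u\|$. Next, $\omega\|\psi\|^2\le\omega\int v|\psi|=\int f|\psi|$, so that $\omega\|\psi\|\le\|f\|$. Finally,
\[
\omega\le\omega\int_\Om uv=\int_\Om uf-\int_\Om\psi\,\partial_zu\le\|f\|\,(1+\omega^{-1}\|\partial_zu\|).
\]
Multiplying by $2\omega$ and using $2\omega\|f\|\le\omega^2+\|f\|^2$, we get $\omega^2\le\|f\|^2+2\|f\|\,\|\partial_zu\|$.
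\end{proof}

\section{Existence of discrete spectrum}\label{SecMain}

\subsection{The general criterion}

\begin{theorem}\label{ThmMain}
For every non-empty open set $\Om\subset\R^3$, there holds
\begin{equation}\label{Main}
\inf\sigma(A)\le\cs\Lambda_3(\Om).
\end{equation}
In particular, if $\Om$ is a waveguide and $\cs\Lambda_3(\Om)<\lambda_N$ for some choice of the $z$ axis, then $\sd(A)\ne\emptyset$.
\end{theorem}
\begin{remark}
This contains criterion (\ref{Old}), as well as the inequality of \cite{FeMa26}. Indeed, given $u$, one can label the axes so that $\|\partial_zu\|^2\le\|\nabla u\|^2/3$. Then
\[
\cs(\|\nabla_\perp u\|^2+3\|\partial_zu\|^2)\le\tfrac53\cs\|\nabla u\|^2\le0.977\,\|\nabla u\|^2.
\]
\end{remark}
\begin{remark}
The quantity $\Lambda_3$ is monotone with respect to the domain. Hence a waveguide containing a copy of $D_R\times(0;L)$ has a trapped mode if $k^2/R^2+3\cs\pi^2/L^2<\lambda_N$, whatever the rest of the resonator is.
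\end{remark}

\noindent The proof rests on the following lemma, which is established in Section \ref{SecProfile}. For a function $f(u,p)$ and a vector $X=(\dot u,\dot p)\in\R^2$, we write $\dot f\coloneqq f_u\dot u+f_p\dot p$.

\begin{lemma}\label{LemProfile}
There are functions $a$, $b$, $w$, $g$ of $(u,p)\in[0;+\infty)^2$ with the following properties, where $d\coloneqq a-b$.\\[2pt]
i) The functions $a$, $b$, $w/p$, $g/p$ are Lipschitz and positively homogeneous of degree one. Away from the origin, they are smooth on each of two closed sectors covering the quadrant. For $p=0$, we have $d=w/p=0$ and $a=a_\ast u$, with $j^2/(2k^2)\le a_\ast^2\le1$.\\[2pt]
ii) At every point of either sector with $p>0$, for all $X\in\R^2$ and $\kappa\in\R$,
\begin{align}
L_1(X,\kappa)&\coloneqq\dot u^2-j^2u^2+(kb-\dot p)^2+(ka-p\kappa)^2-(\dot a+d\kappa)^2+\kappa\dot w+\dot g+\kappa g\ge0,\label{L1}\\
L_2(X,\kappa)&\coloneqq\dot u^2+\dot p^2+p^2\kappa^2-(\dot b+d\kappa)^2-\kappa\dot w\ge0,\label{L2}
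\end{align}
and moreover
\begin{equation}\label{L3}
\dot a^2+\dot b^2\le3\dot u^2+\dot p^2,\qquad 2d^2\le p^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By dilation, it suffices to prove that $\inf\sigma(A)>k^2$ implies $\Lambda_3(\Om)\ge j^2$. For $\psi\in\R^2$, write $\psi=p\,\bn$ with $p=|\psi|$, $\bn=(\cos\vartheta,\sin\vartheta)$, and set $\bt=(-\sin\vartheta,\cos\vartheta)$. Define
\[
\M(u,\psi)\coloneqq a(u,p)\,\bt\otimes\bt+b(u,p)\,\bn\otimes\bn,\qquad\M(u,0)\coloneqq a_\ast u\,\mathrm{Id},
\]
completed when needed by a third column of zeros. This map is continuous. According to (\ref{L3}), its differential satisfies
\begin{equation}\label{Lip}
|\dot\M|^2=\dot a^2+\dot b^2+2d^2\dot\vartheta^2\le3\dot u^2+\dot p^2+p^2\dot\vartheta^2=3\dot u^2+|\dot\psi|^2 .
\end{equation}
So Lemma \ref{LemFixed} applies with $N=2$ and $\omega=k$. Fix $u\ge0$ in $\mH^1_0(\Om)$ and let $\psi$ be the corresponding potential. We extend both by zero and write $\M$ for $\M(u,\psi)$. Estimate (\ref{Fixed}) reads
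\[
\|k\M-\nabla_\perp\psi\|^2+\|\partial_z\psi\|^2\le\|\rot\M\|^2+\|\partial_z\M\|^2 .
\]
With (\ref{Lip}), this gives $\|k\M-\nabla_\perp\psi\|^2-\|\rot\M\|^2\le3\|\partial_zu\|^2$. Therefore
\begin{equation}\label{Reduc}
\|\nabla_\perp u\|^2+3\|\partial_zu\|^2-j^2\|u\|^2\ge\int_{\R^3}I,
\end{equation}
where
\[
I\coloneqq|\nabla_\perp u|^2-j^2u^2+|k\M-\nabla_\perp\psi|^2-|\rot\M|^2 .
\]
Let us show that $\int I\ge0$. By \textit{i)}, the functions $g/p$ and $\chi\coloneqq(w/p)\,\bn$ are Lipschitz functions of $(u,\psi)$ vanishing at the origin, so they belong to $\mH^1(\R^3)$. By density of smooth functions,
\[
I_0\coloneqq\dive_\perp((g/p)\,\psi)+\det(\nabla_\perp\chi_1,\nabla_\perp\psi_2)-\det(\nabla_\perp\chi_2,\nabla_\perp\psi_1)
\]
has zero integral. It is thus enough to prove that $I+I_0\ge0$ almost everywhere. We use the fact that two $\mH^1$ functions have the same gradient a.e.\ on the set where they coincide. In particular, on the ray common to the two sectors, the chain rule holds with the formulas of either of them.

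Almost everywhere on $\{p=0\}$, we have $\nabla\psi=0$ and $I_0=0$, while
\[
I=(1-a_\ast^2)|\nabla_\perp u|^2+(2k^2a_\ast^2-j^2)u^2\ge0.
\]
On $\{p>0\}$, set $\nabla\vartheta\coloneqq(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)/p^2$, $\partial_n\coloneqq\bn\cdot\nabla_\perp$ and $\partial_\tau\coloneqq\bt\cdot\nabla_\perp$. The chain rule gives
\begin{align*}
\rot\M&=(\partial_na+d\,\partial_\tau\vartheta)\,\bt-(\partial_\tau b+d\,\partial_n\vartheta)\,\bn,\\
|k\M-\nabla_\perp\psi|^2&=(kb-\partial_np)^2+(ka-p\,\partial_\tau\vartheta)^2+(\partial_\tau p)^2+p^2(\partial_n\vartheta)^2,\\
I_0&=\partial_ng+g\,\partial_\tau\vartheta+\partial_nw\,\partial_\tau\vartheta-\partial_\tau w\,\partial_n\vartheta .
\end{align*}
Hence $I+I_0=L_1(\partial_n(u,p),\partial_\tau\vartheta)+L_2(\partial_\tau(u,p),\partial_n\vartheta)\ge0$. So the left-hand side of (\ref{Reduc}) is non-negative. Since the infimum defining $\Lambda_3(\Om)$ can be taken over non-negative functions, we obtain $\Lambda_3(\Om)\ge j^2$.
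\end{proof}

\subsection{Circular waveguides}

For a disk, (\ref{SW}) is an equality. The criterion then involves the Dirichlet cut-off itself.

\begin{corollary}\label{CorRound}
Let $\Om$ be a waveguide whose branches have circular sections, the largest radius being $R$. Then $\sd(A)\ne\emptyset$ in each of the following cases.\\[2pt]
i) The branches are parallel to the $z$ axis and the Dirichlet Laplacian in the compressed guide $\Om^3$ has an eigenvalue below its essential spectrum.\\[2pt]
ii) $\Om$ strictly contains the straight guide $D_R\times\R$.\\[2pt]
iii) In cylindrical coordinates, $\Om=\{r<R+\eps f(\theta,z)\}$, where $f$ is smooth and compactly supported, $\int f\,d\theta dz>0$, and $\eps>0$ is small enough.
\end{corollary}
\begin{remark}
Case ii) covers exterior bumps of any size and shape, as well as junctions through which the widest pipe runs straight.
\end{remark}
\begin{proof}
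Here $\lambda_N=\cs j^2/R^2$, so we have to check that $\Lambda_3(\Om)<j^2/R^2$. In case \textit{i)}, this is the assumption. For the other two cases, set
\[
q(u)\coloneqq\|\nabla_\perp u\|^2+3\|\partial_zu\|^2-(j/R)^2\|u\|^2 .
\]
Let $\varphi>0$ be the first Dirichlet eigenfunction of $D_R$, extended by zero. Its normal derivative $\partial_\nu\varphi$ is a negative constant. Let $\zeta\in\mathcal{C}^\infty_0(\R)$ be equal to one on a large fixed interval, with $\|\zeta'\|\le\eps$.

In case \textit{ii)}, $\Om$ meets $\Gamma\coloneqq\partial D_R\times\R$ because it is connected. Take $\phi\ge0$ in $\mathcal{C}^\infty_0(\Om)$, not identically zero on $\Gamma$. Then $q(\varphi\zeta+\eps\phi)=2\eps\,\partial_\nu\varphi\int_\Gamma\phi+O(\eps^2)$.

In case \textit{iii)}, we transport $\varphi\zeta$ to $\Om$ by a radial diffeomorphism which is the identity near the axis and depends linearly on $\eps f$. Hadamard's formula in each section gives $q=-\eps R(\partial_\nu\varphi)^2\int f+O(\eps^2)$. In both cases, $q$ is negative for small $\eps$.
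\end{proof}

\section{Construction of the test field}\label{SecProfile}

We now prove Lemma \ref{LemProfile}. Set
\[
s\coloneqq1/k\approx0.543129,\qquad c\coloneqq\sqrt{1-s^2}\approx0.839649,\qquad m\coloneqq J_1(k)\approx0.581865,
\]
\[
\delta\coloneqq1/50,\qquad e\coloneqq4\delta/k\approx0.04345031,\qquad\rho\coloneqq8\delta/(km)\approx0.149348 .
\]
The two sectors are the inner one $\{cp\le su\}$ and the outer one $\{cp\ge su\}$. By the Cauchy--Schwarz inequality, the first inequality in (\ref{L3}) holds as soon as
\begin{equation}\label{Trace}
\tfrac13(a_u^2+b_u^2)+a_p^2+b_p^2\le1 .
\end{equation}

\subsection{The inner sector: working with the TE modes of the disk}

\subsubsection*{Definition}

We want the rows of $k\M-\nabla_\perp\psi$ to be the two fundamental TE modes of $D_1$ when $u$ is the first Dirichlet eigenfunction of $D_1$. These modes are the rows of $J'\,\bt\otimes\bt+r^{-1}J\,\bn\otimes\bn$, where $J(r)\coloneqq J_1(kr)$ and $\bn$ is the radial vector. This leads us to set, for $r\in[0;1]$,
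\begin{align*}
u_0&\coloneqq\frac{m\sqrt{k^2-1}}{jJ_1(j)}\,J_0(jr),\qquad p_0\coloneqq J-mr+\delta r(1-r^2)^2,\\
ka_0&\coloneqq J'+p_0/r,\qquad kb_0\coloneqq J/r+p_0',\\
\tilde w&\coloneqq r^2(J'^2+k^2J^2-u_0'^2-j^2u_0^2)+r(JJ'-u_0u_0')-J^2,\qquad w_0\coloneqq\tilde w+2Jp_0,\\
\tilde g&\coloneqq-u_0u_0'-JJ'-\tilde w/r,\qquad g_0\coloneqq\tilde g-2Jp_0/r .
\end{align*}
The term in $\delta$ changes the potential but not the modes. It serves to obtain the weight $3$ in (\ref{L3}). We have
\[
a_0=J_0(kr)-J_0(k)+\delta(1-r^2)^2/k,\qquad d_0\coloneqq a_0-b_0=er^2(1-r^2).
\]
At $r=1$, Bessel's equation gives $J'=0$, $J''=(1-k^2)m$ and $J'''=(k^2-3)m$. One deduces that $u_0,p_0,a_0,b_0,w_0,w_0',g_0,g_0'$ vanish at $r=1$, and that at this point
\begin{equation}\label{End}
\begin{array}{l}
(u_0',p_0',a_0',d_0')=-m\,(\sqrt{k^2-1},1,k,\rho),\qquad w_0''=2a_0'd_0',\qquad g_0''=2kb_0'p_0',\\[4pt]
u_0''=-u_0',\qquad p_0''=8\delta-(k^2-1)m,\qquad a_0''=8\delta/k .
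\end{array}
\end{equation}
With $t\coloneqq r^2$, we can therefore write
\begin{equation}\label{Hat}
u_0=(1-t)U,\quad p_0=(1-t)rP,\quad a_0=(1-t)F,\quad b_0=(1-t)B,\quad w_0=(1-t)^2tW,
\end{equation}
and $g_0=(1-t)^2rY$, where $U,P,F,W,Y$ and $B=F-et$ are entire functions of $t$. Primes on capital letters denote derivatives in $t$. The Appendix shows that $U>0$, $P>0.29$ and
\[
\mathcal{D}\coloneqq UV-2tPU'>0\quad\mbox{on }[0;1],\qquad\mbox{where }V\coloneqq P+2tP'.
\]
Since $\partial_r(rP/U)=\mathcal{D}/U^2$, the ratio $rP/U$ increases from $0$ to $s/c$. So the curve $r\mapsto(U,rP)$ crosses each ray of the inner sector exactly once, and transversally. We define $(a,b,w,g)\coloneqq(F,B,tW,rY)$ on this curve. We extend $a,b$ with homogeneity one and $w,g$ with homogeneity two.

These functions take the values $a_0,b_0,w_0,g_0$ at the point $(u_0,p_0)$. They satisfy \textit{i)} in the inner sector, with $a_\ast=F(0)/U(0)\approx0.964$. According to (\ref{End}),
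\begin{equation}\label{Ray}
a=kp,\qquad d=\rho p,\qquad w=ad,\qquad g=kbp\qquad\mbox{on the ray }cp=su .
\end{equation}

\subsubsection*{Reduction to quadratic forms}

By homogeneity and continuity, it suffices to check \textit{ii)} at one point of each ray with $0<r<1$. We claim that at $(u_0,p_0)$, the quadratic polynomial $L_1$ vanishes together with its gradient for $X=(u_0',p_0')$, $\kappa=1/r$. For these values, we have
\[
kb-\dot p=J/r,\qquad ka-p\kappa=J',\qquad\dot a+d\kappa=-kJ.
\]
The derivatives of $L_1$ in the directions $(u_0,p_0)$ and $(u_0',p_0')$, and with respect to $\kappa$, are then respectively
\begin{equation}\label{Crit}
2(u_0u_0'+JJ'+\tilde w/r+\tilde g),\qquad2u_0'^2+2JJ''+\tilde w'/r+\tilde g',\qquad2JJ'-2J^2/r+\tilde w'+\tilde g.
\end{equation}
The value of $L_1$ is $u_0'^2-j^2u_0^2+J'^2+J^2/r^2-k^2J^2+(\tilde w+r\tilde g)'/r$. Now the Bessel equations for $u_0$ and $J$ yield
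\begin{align*}
(\tilde w+r\tilde g)'&=-r\,(u_0'^2-j^2u_0^2+J'^2+J^2/r^2-k^2J^2),\\
\tilde w'&=r\,(J'^2+J^2/r^2+k^2J^2-u_0'^2-j^2u_0^2).
\end{align*}
With the definition of $\tilde g$, these identities show that the value and the three quantities in (\ref{Crit}) are zero. This proves the claim. As a consequence, (\ref{L1}) holds if the homogeneous part of degree two
\[
L_1^0\coloneqq|X|^2-\dot a^2+(p^2-d^2)\kappa^2+\kappa(\dot w-2d\dot a)
\]
is non-negative. Similarly, $L_2=|X|^2-\dot b^2+(p^2-d^2)\kappa^2-\kappa(\dot w+2d\dot b)$.

We now work at the point $(U,rP)$, and write $X=n\,(U,rP)+\sigma\,(2rU',V)$ and $\kappa=h/r$. Then
\[
\dot a=nF+2r\sigma F',\qquad\dot b=nB+2r\sigma B',\qquad\dot w=2ntW+2r\sigma(tW)'.
\]
According to (\ref{End}), the functions
\[
G\coloneqq\frac{U^2+tP^2-F^2}{(1-t)^2},\qquad K\coloneqq\frac{W-eF}{1-t}
\]
are entire. Set $\nu\coloneqq(1-t)n-2r\sigma$. The symmetric matrix $\sS$ of $L_1^0$ in the variables $(\nu,\sigma,h)$, and the symmetric matrix $\sT$ of $L_2$ in the variables $(n,\sigma,h)$, are given by
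\begin{equation}\label{Entries}
\begin{array}{ll}
\sS_{11}=G,&\sT_{11}=U^2+tP^2-B^2,\\[2pt]
\sS_{12}=r(1-t)G',&\sT_{12}=r\,\sT_{11}',\\[2pt]
\sS_{13}=rK,&\sT_{13}=-r(W+eB),\\[2pt]
\sS_{22}=V^2+4t\,(U'^2-F'^2-G+(1-t)G'),\qquad&\sT_{22}=V^2+4t\,(U'^2-B'^2),\\[2pt]
\sS_{23}=(tW)'+2t\,(K-eF'),&\sT_{23}=-(tW)'-2etB',\\[2pt]
\sS_{33}=P^2-e^2t,&\sT_{33}=P^2-e^2t .
\end{array}
\end{equation}
Besides, $\mathcal{D}a_p=2r(UF'-FU')$ and $\mathcal{D}b_p=2r(UB'-BU')$.

\begin{lemma}\label{LemNum}
For $r\in[0;1]$, the matrices $\sS$ and $\sT$ are positive definite, and $a_p^2+b_p^2\le1/2$.
\end{lemma}

\noindent This is proved in the Appendix, and it gives (\ref{L1}) and (\ref{L2}). Taking $\kappa=0$ in $L_1^0$ and $L_2$, we also get $|\nabla a|\le1$ and $|\nabla b|\le1$. The left-hand side of (\ref{Trace}) is then at most $\frac23+\frac23(a_p^2+b_p^2)\le1$. Finally, $0\le d/p=er/P<0.15$. Thus \textit{ii)} holds in the inner sector.

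\subsection{The outer sector}

Introduce the rotated coordinates $\xi\coloneqq cu+sp$ and $\eta\coloneqq cp-su$. The outer sector is $\{0\le\eta\le c\xi/s\}$. There we set
\[
a\coloneqq\sqrt{\xi^2+\eta^2/5},\qquad b\coloneqq a-\rho p,\qquad w\coloneqq\rho\,ap,\qquad g\coloneqq k\,(bp-\tfrac25a\eta).
\]
These formulas agree with (\ref{Ray}) for $\eta=0$, which completes the proof of \textit{i)}. To check \textit{ii)}, we may assume that $a=1$. Then
\[
a_u=c\xi-s\eta/5\ge0,\qquad a_p=s\xi+c\eta/5,\qquad|\nabla a|\le1.
\]
Moreover $s\le a_p\le0.661$, the lower bound coming from the convexity of $a$ in $p$ and the upper bound from the Cauchy--Schwarz inequality. We also have $s\le a/p\le k$.

\subsubsection*{Proof of (\ref{L3})}

Clearly $2d^2=2\rho^2p^2\le p^2$. We have $b_u=a_u$ and $b_p^2\le(1-\rho/0.661)^2a_p^2\le\frac35a_p^2$. With $\zeta\coloneqq\eta/\sqrt5$, the left-hand side of (\ref{Trace}) is at most
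\[
\tfrac23a_u^2+\tfrac85a_p^2\le0.942\,\xi^2+0.382\,\xi\zeta+0.265\,\zeta^2\le\xi^2+\zeta^2=1,
\]
because $0.191^2<0.058\times0.735$.

\subsubsection*{Proof of (\ref{L2})}

We have $1-|\nabla b|^2\ge2\rho s-\rho^2\ge0.139$ and $\rho(3+k-2\rho)\le0.68$. With $h\coloneqq p\kappa$, this gives
\begin{align*}
L_2&=|X|^2-\dot b^2+(1-\rho^2)h^2-\rho h\,\big(3\dot a+(a/p-2\rho)\dot p\big)\\
&\ge0.139\,|X|^2+0.977\,h^2-0.68\,|h|\,|X|\ge0 .
\end{align*}

\subsubsection*{Proof of (\ref{L1})}

Set $\sigma\coloneqq u\dot p-p\dot u=\xi\dot\eta-\eta\dot\xi$. Since $a=1$, we have
\[
|X|^2-\dot a^2=\tfrac45\dot\eta^2+\tfrac15\sigma^2,\qquad\dot p-p\dot a=a_u\sigma,\qquad\dot\eta-\eta\dot a=\xi\sigma .
\]
These identities lead to
\[
k^{-2}L_1(kX,kh/p)=\tfrac45(\dot\eta^2-\dot\eta)+\tfrac15\sigma^2+(\mu h-\alpha)\sigma+(1-\rho^2)h^2-\ell h+1+(1-\rho p)^2-u^2/\cs,
\]
where, with $\theta\coloneqq\eta/p\in[0;c]$,
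\[
\alpha\coloneqq a_u-\tfrac25\xi,\qquad\mu\coloneqq\frac{\rho a_u}{p}=\frac{\rho c}{s}-\rho\Big(\frac{c^2}{s}+\frac s5\Big)\theta,\qquad\ell\coloneqq1+\rho p+\tfrac25\theta .
\]
We have $0\le\alpha\le0.44$, $0\le\mu\le0.2309$, $\rho p\le\rho k\le0.276$ and $\ell\le1.62$. In particular $4(1-\rho^2)-5\mu^2\ge1/0.2745$. Minimizing successively in $\dot\eta$, $\sigma$ and $h$, we obtain the lower bound
\[
\tfrac45+(1-\rho p)^2-1.706\,u^2-\Big[\tfrac54\alpha^2+0.2745\,(\ell-\tfrac52\alpha\mu)^2\Big].
\]
The bracket is convex in $\alpha$. It is larger at $\alpha=0.44$ than at $\alpha=0$, because $0.2745\times2.2\,\mu\ell<0.242$. So we may replace $\alpha$ by $0.44$, and we are left with proving the positivity of
\[
\mathcal{R}\coloneqq0.558+(1-\rho p)^2-1.706\,u^2-0.2745\,(0.7461+\rho p+0.632\,\theta)^2 .
\]
Set $\tau\coloneqq\eta/\xi$. Since $\xi\le1$, there holds
\[
u\le0.8397-0.543\,\tau,\qquad\rho p\le0.0812+0.1255\,\tau,\qquad\theta\le1.842\,\tau .
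\]
For $\tau\le3/4$, this gives $\mathcal{R}\ge0.011+0.73\,\tau-0.95\,\tau^2>0$. For $\tau\ge3/4$, we use $u\le0.433$, $\rho p\le0.276$ and $\theta\le0.84$ to get $\mathcal{R}\ge0.09$. The proof of Lemma \ref{LemProfile} is complete.\hfill$\square$

\section{Absence of discrete spectrum and optimality}\label{SecOpt}

The straight circular guide shows that $\cs$ cannot be lowered in (\ref{Main}). Here we prove more: the criterion itself is optimal for each given section.

\begin{theorem}\label{ThmOpt}
Let $S\subset\R^2$ be a bounded simply connected Lipschitz domain, and let $\gamma>0$. In each of the following cases, there is a waveguide $\Om$ with the single branch $\Pi\coloneqq S\times(0;+\infty)$ which has the stated property and for which $\sd(A)=\emptyset$.\\[2pt]
i) Given $C\in(0;\cs)$, one has $C\Lambda_\gamma(\Om)<\lambda_N$.\\[2pt]
ii) If $S$ is not a disk, one has $\Lambda_\gamma(\Om)<\lambda_D(S)$.\\[2pt]
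iii) If $\gamma<1/\cs$, one has $\cs\Lambda_\gamma(\Om)<\lambda_N$.
\end{theorem}
\begin{remark}
By ii), the disk is the only section for which Corollary \ref{CorRound} i) holds, whatever the compression factor. By iii) with $\gamma=1$, some compression is necessary even for the disk.
\end{remark}
\begin{proof}
We may assume that $0\in S$. For $R,L>0$ and small $\eps>0$, we join a circular cavity to $\Pi$ by a small tube:
\[
\mathcal{C}\coloneqq D_R\times(-L-\eps;-\eps),\qquad Z\coloneqq D_\eps\times(-2\eps;\eps),\qquad\Om_\eps\coloneqq\Pi\cup Z\cup\mathcal{C}.
\]
By monotonicity, $\Lambda_\gamma(\Om_\eps)\le j^2/R^2+\gamma\pi^2/L^2$. The first Maxwell eigenvalue of $\mathcal{C}$ is (see \cite{CoDa})
\[
\lambda_{\mathcal{C}}\coloneqq\min(j^2/R^2,\ k^2/R^2+\pi^2/L^2).
\]
We prove below the following statement.
\begin{lemma}\label{LemAbs}
If $\lambda_{\mathcal{C}}>\lambda_N$, then $\sd(A)=\emptyset$ in $\Om_\eps$ for $\eps$ small enough.
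\end{lemma}
\noindent For \textit{i)} and \textit{ii)}, take $R=k/\sqrt{\lambda_N}$. Then $\lambda_{\mathcal{C}}>\lambda_N$ and $\Lambda_\gamma(\Om_\eps)\le\lambda_N/\cs+\gamma\pi^2/L^2$. It suffices to choose $L$ large, using for \textit{ii)} that (\ref{SW}) is strict. For \textit{iii)}, pick $\theta\in(\cs\gamma;1)$ and define $R$ by $k^2/R^2=\lambda_N-\theta\pi^2/L^2$. For $L$ large, we have $\lambda_{\mathcal{C}}>\lambda_N>\cs\Lambda_\gamma(\Om_\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemAbs}]
Suppose that $\E$ is an eigenfunction of $A$ with eigenvalue $\lambda<\lambda_N$. Since $\partial\Om_\eps$ is connected, $\lambda>0$. The field $\bH\coloneqq\curl\E\ne0$ is orthogonal to all gradients in $\mL^2$, and $\|\curl\bH\|^2=\lambda\|\bH\|^2$. We reach a contradiction by constructing $q$ such that
\begin{equation}\label{Goal}
\lambda_N\|\bH-\nabla q\|^2\le\|\curl\bH\|^2 .
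\end{equation}
In $Z$, $\Pi$ and $\mathcal{C}$, write the Helmholtz decompositions $\bH=\bH_i+\nabla q_i$, for $i=0,1,2$ respectively. Each $\bH_i$ is divergence free and tangent to the boundary of its domain. Set $Q_i\coloneqq\|\curl\bH_i\|^2-\lambda_N\|\bH_i\|^2$ for $i=1,2$. Below, $C$ denotes constants independent of $\eps$.

In a bounded convex domain, the $\mH^1$ norm of such a field is controlled by the norm of its curl \cite[Thm.\,2.17 and \S3]{ABDG}. By scaling, and because $\lambda_{\mathcal{C}}>\lambda_N$, we get
\begin{equation}\label{Est02}
\|\bH_0\|\le C\eps\|\curl\bH\|_{\mL^2(Z)},\qquad\|\bH_2\|^2_{\mH^1(\mathcal{C})}\le CQ_2 .
\end{equation}
We claim that for a fixed small ball $\mathcal{B}$ centered at the origin,
\begin{equation}\label{Est1}
\|\bH_1\|^2_{\mH^1(\mathcal{B}\cap\Pi)}\le CQ_1 .
\end{equation}
Write $\bH_1=(H_\perp,H_z)$ and extend it to $S\times\R$, with $H_\perp$ even and $H_z$ odd in $z$. The extension is divergence free, tangent to the boundary, and its curl is in $\mL^2$. After mollifying in $z$, an integration by parts gives
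\[
\|\curl\bH_1\|^2=\|\rot H_\perp\|^2+\|\dive_\perp H_\perp\|^2+\|\nabla_\perp H_z\|^2+\|\partial_z\bH_1\|^2 .
\]
The flux $\int_SH_z$ is independent of $z$, hence zero. Since $S$ is simply connected, the two-dimensional Helmholtz decomposition gives
\begin{equation}\label{Helm}
\|H_\perp\|^2\le\lambda_N^{-1}\|\dive_\perp H_\perp\|^2+\lambda_D(S)^{-1}\|\rot H_\perp\|^2 .
\end{equation}
Therefore
\[
2Q_1\ge\|\partial_z\bH_1\|^2+\Big(1-\frac{\lambda_N}{\lambda_D(S)}\Big)\|\rot H_\perp\|^2+\int_\R\Big(\int_S|\nabla_\perp H_z|^2-\lambda_NH_z^2\Big)dz,
\]
where the last inner integral is non-negative for a.e.\ $z$. As $\dive_\perp H_\perp=-\partial_zH_z$, (\ref{Helm}) and (\ref{SW}) yield $\|H_\perp\|^2\le CQ_1$. As $H_z$ is odd, its norm on $\{|z|<1\}$ is controlled by $\|\partial_zH_z\|$. The last term above then controls $\nabla_\perp H_z$ on that set. Thus the squared norms of $\bH_1$ and $\curl\bH_1$ on $\{|z|<1\}$ are bounded by $CQ_1$, and (\ref{Est1}) follows by interior regularity.

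It remains to glue the potentials. Set $Z_1\coloneqq Z\cap\Pi$, $Z_2\coloneqq Z\cap\mathcal{C}$ and $\mathcal{N}\coloneqq D_\eps\times(-\eps;0)$. Adjust the constants in $q_1$, $q_2$ so that $f_i\coloneqq q_i-q_0$ has zero mean in $Z_i$. Define $q\coloneqq q_1$ in $\Pi$, $q\coloneqq q_2$ in $\mathcal{C}$, and
\[
q\coloneqq q_0+(1+z/\eps)\,f_1(x,y,-z)-(z/\eps)\,f_2(x,y,-2\eps-z)\qquad\mbox{in }\mathcal{N}.
\]
The traces match at $z=0$ and $z=-\eps$. Since $\nabla f_i=\bH_0-\bH_i$, the Poincar\'e--Wirtinger inequality in $Z_i$ gives
\[
\|\bH-\nabla q\|^2_{\mL^2(\mathcal{N})}\le C\Big(\|\bH_0\|^2+\sum_{i=1,2}\|\bH_i\|^2_{\mL^2(Z_i)}\Big)\le C\eps^2\big(Q_1+Q_2+\|\curl\bH\|^2_{\mL^2(\mathcal{N})}\big).
\]
For the second inequality we used (\ref{Est02}), (\ref{Est1}), the bound $\|\bH_i\|_{\mL^2(Z_i)}\le C\eps\|\bH_i\|_{\mL^6(Z_i)}$ and the Sobolev embedding in $\mathcal{B}\cap\Pi$ and $\mathcal{C}$. We conclude that
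\[
\|\curl\bH\|^2-\lambda_N\|\bH-\nabla q\|^2\ge(1-C\eps^2)\big(Q_1+Q_2+\|\curl\bH\|^2_{\mL^2(\mathcal{N})}\big),
\]
which gives (\ref{Goal}) for small $\eps$.
\end{proof}

\section{Concluding remarks}\label{SecConcl}

We have determined the best constant in a scalar criterion for electromagnetic trapped modes, and the sections for which it reaches the Dirichlet cut-off. Three questions remain open.\\[2pt]
- What is the smallest $\gamma$ such that $\inf\sigma(A)\le\cs\Lambda_\gamma(\Om)$ for all $\Om$? In the unit ball, $\inf\sigma(A)\approx7.528$ and $\Lambda_\gamma\le(2+\gamma)\pi^2/3$. So the answer lies between $1.9$ and $3$.\\[2pt]
- Does the number of Dirichlet bound states of a compressed circular guide bound the number of trapped modes from below? Our test fields depend nonlinearly on $u$, so the min-max principle does not give this directly.\\[2pt]
- Which non-circular sections trap a mode under every exterior bump? Theorem \ref{ThmOpt} shows that the existence of a Dirichlet bound state alone cannot decide this.

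\section{Appendix: proof of Lemma \ref{LemNum}}

The Taylor coefficients in $t$ of $u_0$, $p_0/r$, $a_0$ and $w_0$ are read from the series of $J_0$ and $J_1$. For $n\ge4$, those of order $n$ are bounded by $6^n/n!^2$. If $f=\sum f_nt^n$ vanishes at $t=1$, the coefficient of order $n$ of $f/(1-t)$ is $\sum_{i\le n}f_i=-\sum_{i>n}f_i$. This gives the following coefficients for the functions in (\ref{Hat}), in units of $10^{-8}$.
\[
\begin{array}{c|rrrrrrrr}
&1&t&t^2&t^3&t^4&t^5&t^6&t^7\\\hline
U&72051523&-32120316&5532504&-516198&30377&-1233&37&-1\\
P&35872667&-7136928&373108&-16033&457&-9&0&0\\
F&69483480&-17437979&1604237&-86594&2966&-70&1&0\\
W&682321&2706231&-1304246&276218&-36207&3372&-240&14
\end{array}
\]
Each function differs from the corresponding polynomial by less than $10^{-5}$ in the norm $|f|_\ast\coloneqq\sum2^n|f_n|$. In particular $U>0$ and $P>0.29$ on $[0;1]$.

The norm $|\cdot|_\ast$ is submultiplicative, it is not increased by the map $f\mapsto(f-f(1))/(1-t)$, and it bounds $|f|$ and $2|f'|$ on $[0;1]$. The norms of $U$, $P$, $F$, $B$ are less than $1.7$, $0.6$, $1.2$, $1.3$. Hence computing with the above polynomials changes $G$, $K$ and $\sT_{11}$ by less than $10^{-4}$ in this norm. It changes each function of the next table by less than $5\times10^{-4}$ on $[0;1]$.

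We expand (\ref{Entries}) and round the coefficients. On $[0;1]$, each function in the first column is then within $10^{-3}$ of the polynomial in the second column. The coefficients of $1,t,t^2,\dots$ are given in units of $10^{-4}$. The bounds in the third column include this error.
\[
\begin{array}{l|l|l}
\sS_{11}&363,\,-192,\,43,\,-6,\,1&\sS_{11}\ge0.019\\
G'&-192,\,87,\,-18,\,2&|\sS_{12}|\le0.009\\
K&-234,\,113,\,-25,\,3&|\sS_{13}|\le0.016\\
\sS_{22}&1287,\,-846,\,76,\,132,\,-48,\,9,\,-1&\sS_{22}\ge0.059\\
\sS_{23}&68,\,225,\,-194,\,63,\,-12,\,1&|\sS_{23}|\le0.017\\
\sS_{33}=\sT_{33}&1287,\,-531,\,78,\,-6&\sS_{33}=\sT_{33}\ge0.081\\\hline
\sT_{11}&363,\,-315,\,619,\,-270,\,55,\,-7,\,1&\sT_{11}\ge0.016+0.027\,t\\
\sT_{12}/r&-315,\,1239,\,-811,\,220,\,-35,\,4&-0.008\le\sT_{12}\le0.032\\
-\sT_{13}/r&370,\,176,\,-123,\,27,\,-4&-0.046\,r\le\sT_{13}\le0\\
\sT_{22}&1287,\,693,\,-1692,\,713,\,-151,\,21,\,-2&\sT_{22}\ge0.085\\
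-\sT_{23}&68,\,352,\,-363,\,108,\,-18,\,2&-0.019\le\sT_{23}\le0\\\hline
\mathcal{D}&2585,\,-390,\,-232,\,88,\,-14,\,1&\mathcal{D}\ge0.202\\
2(UF'-FU')&1951,\,-1075,\,268,\,-40,\,4&\mathcal{D}|a_p|\le0.114\\
2(UB'-BU')&1325,\,-1075,\,316,\,-49,\,5&\mathcal{D}|b_p|\le0.063
\end{array}
\]
The first block gives $|\sS_{il}|<\frac12\sqrt{\sS_{ii}\sS_{ll}}$ for $i\ne l$. After normalizing its diagonal, $\sS$ is strictly diagonally dominant, hence positive definite.

The second block shows that the Schur complement of $\sT_{33}$ in $\sT$ satisfies
\[
\sT_{11}-\frac{\sT_{13}^2}{\sT_{33}}\ge0.016,\qquad\sT_{22}-\frac{\sT_{23}^2}{\sT_{33}}\ge0.080,\qquad\Big|\sT_{12}-\frac{\sT_{13}\sT_{23}}{\sT_{33}}\Big|\le0.032 .
\]
Since $0.032^2<0.016\times0.080$, the matrix $\sT$ is positive definite.

The third block gives $a_p^2+b_p^2\le(0.114^2+0.063^2)/0.202^2<1/2$.\hfill$\square$

\end{document}
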